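\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Exact temperature oscillations of a gas in circular geodesic motion
in the Kerr-Newman field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Boltzmann gas at equilibrium around a circular geodesic has been found to show
temperature oscillations with twice the test-particle frequencies. This was derived
for nonrotating sources and to second order in the distance from the geodesic.
We solve the problem for rotating and charged black holes and for finite amplitudes.
The temperature along a bound geodesic inside the gas is obtained exactly, and we prove
that the frequency doubling is exact if and only if this geodesic has constant radius.
For small amplitudes we treat all stationary axisymmetric spacetimes with
$t$-$\varphi$ reflection symmetry and find the condition for doubling. A centrifugal
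term, absent from the earlier temperature profiles, changes the radial amplitude at
leading order and removes its divergence at the innermost stable orbit. We also
calculate the reading of a freely falling model thermometer, which obeys the same
selection rules with an enhanced amplitude.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The equilibrium distribution of a relativistic gas goes back to J\"uttner \cite{Jue}.
In a gravitational field a gas of massive particles can be in global equilibrium only
if it flows along a timelike Killing vector \cite{Cher}. Its temperature is then
inversely proportional to the norm of that vector. This is Tolman's law \cite{To}, in
the form given by Buchdahl \cite{Bu}. The resulting temperature field for rigid
rotation around a Kerr black hole has been discussed by Santiago and Visser \cite{SV}
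and, within kinetic theory, by Cui {\it et al.} \cite{Cui}.

A gas that is carried along a circular geodesic is a simple example of such a state.
Collas and Klein \cite{CK} studied its partition function in the Schwarzschild field.
Zimdahl and Kremer \cite{ZK} expanded Tolman's law to second order around the geodesic
and evaluated the result on the oscillating solutions of the deviation equation, which
are due to Shirokov \cite{Sh}. They found that the temperature oscillates with twice
the radial and twice the vertical test-particle frequency. Mehret and Kremer \cite{MK}
carried this calculation over to the Reissner-Nordstr\"om field. To our knowledge the
effect has not been studied for a rotating source or beyond second order.

The present paper removes both restrictions. Our main result concerns any Kerr-Newman
black hole and any bound geodesic inside the gas, whatever its eccentricity and
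inclination. The temperature along the geodesic contains only the frequencies
$n\omega_r+2k\omega_\theta$ with integers $n$ and $k$, where $\omega_r$ and
$\omega_\theta$ are the radial and polar frequencies of the orbit. {\it All amplitudes
with odd $n$ vanish if and only if the orbit has constant radius.} Thus the vertical
doubling is an exact law, while the radial doubling fails for every eccentric orbit.

We also extend the second-order theory to a general class of spacetimes. This reveals
that the temperature profiles of Refs.~\cite{ZK,MK} lack a centrifugal term. The
frequencies found there are confirmed, but the radial amplitudes are not. Finally, we
relate the oscillations to the reading of an instrument.

The paper is organized as follows. Section~\ref{Boltzmann} collects the equilibrium
conditions and Sec.~\ref{Tolman} applies Tolman's law to a freely falling probe.
Bound orbits in the Kerr-Newman field are reviewed in Sec.~\ref{KN}, and the exact
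temperature profile is analyzed in Sec.~\ref{profile}. Small oscillations are the
subject of Sec.~\ref{deviation}. The main result is proved in Sec.~\ref{finite}.
Section~\ref{thermo} deals with other thermodynamic quantities, the thermometer and
some numerical values, and Sec.~\ref{summary} contains a summary. The signature is
$(-+++)$, and $G$, $c$ and Boltzmann's constant are set to one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boltzmann equation and equilibrium conditions}
\label{Boltzmann}

We consider neutral particles of mass $m>0$ whose own gravitational field is
negligible. Their distribution function obeys
\begin{equation}
p^\mu\frac{\partial f}{\partial x^\mu}
-\Gamma^\sigma_{\mu\nu}p^\mu p^\nu\frac{\partial f}{\partial p^\sigma}=C(f,f),
\end{equation}
where $C$ is the collision operator. In global equilibrium both sides vanish
separately. This is the case if and only if \cite{Cher,CKr}
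\begin{equation}\label{feq}
f=\exp\left(\frac{\mu}{T}-1+\frac{U^\nu p_\nu}{T}\right),\qquad
\frac{\mu}{T}=\mathrm{const},\qquad
\nabla_\mu\frac{U_\nu}{T}+\nabla_\nu\frac{U_\mu}{T}=0 .
\end{equation}
Here $T$, $\mu$ and $U^\nu$ are the temperature, the chemical potential and the
four-velocity of the gas. The gas is held by walls which move with it and are at the
local temperature. The container may be a small box or a ring around the central body.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tolman's law for a freely falling probe}
\label{Tolman}

For a constant $T_0$ the vector $\xi^\mu=T_0U^\mu/T$ is a Killing vector, and
\begin{equation}\label{tol}
T=\frac{T_0}{\sqrt F},\qquad F\equiv-\xi^\mu\xi_\mu .
\end{equation}
The Killing equation gives
\begin{equation}
\xi^\mu\nabla_\mu F=0,\qquad \xi^\nu\nabla_\nu\xi_\mu=\tfrac12\nabla_\mu F .
\end{equation}
Hence a flow line is a geodesic precisely if $\nabla_\mu F=0$ on it. We assume that the
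gas has such a flow line, the central geodesic $\Gamma$. We take $T_0$ to be the
temperature on $\Gamma$, so that $F=1$ there, and write $\Delta=(T-T_0)/T_0$.

The temperature is constant on each flow line. In particular it does not oscillate on
$\Gamma$. The oscillations of Ref.~\cite{ZK} belong to a second geodesic, which samples
the stationary field (\ref{tol}). We call the body on this second geodesic the probe
and denote its proper time by $\tau$ and its four-velocity by $u^\mu$. Let $v$ be its
speed relative to the local gas, so that $-U_\mu u^\mu=(1-v^2)^{-1/2}$. Since
$\xi_\mu u^\mu$ is conserved along any geodesic,
\begin{equation}\label{Tstar}
T(\tau)=\frac{T_*}{\sqrt{1-v^2(\tau)}},\qquad
T_*\equiv-\frac{T_0}{\xi_\mu u^\mu}=\mathrm{const}.
\end{equation}
The temperature at the position of the probe is therefore an increasing function of its
squared relative speed. This relation is exact in every spacetime.

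%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kerr-Newman metric}
\label{KN}

In Boyer-Lindquist coordinates the metric is
\begin{equation}\label{metric}
ds^2=-dt^2+\Sigma\left(\frac{dr^2}{D}+d\theta^2\right)
+(r^2+a^2)\sin^2\theta\,d\varphi^2
+\frac{h}{\Sigma}\left(dt-a\sin^2\theta\,d\varphi\right)^2,
\end{equation}
with
\begin{equation}
\eta=\cos^2\theta,\qquad \Sigma=r^2+a^2\eta,\qquad h=2Mr-Q^2,\qquad D=r^2+a^2-h .
\end{equation}
We assume $M>0$ and $a^2+Q^2\le M^2$ and work outside the horizon $r_+$. There
$r>r_+\ge M$, $D>0$ and $h>0$.

In terms of the parameter $\lambda$ defined by $d\tau=\Sigma\,d\lambda$ the geodesic
equations separate \cite{Carter,Mino}: $(dr/d\lambda)^2$ is a polynomial in $r$, and
$(d\cos\theta/d\lambda)^2$ is an even polynomial in $\cos\theta$. We need the explicit
form only in the equatorial plane, where
\begin{equation}\label{V}
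\left(\frac{dr}{d\tau}\right)^2=V(r)\equiv
\frac{(Er^2-aX)^2-D\,(r^2+X^2)}{r^4},\qquad X=L-aE .
\end{equation}
Here $E$ and $L$ are the specific energy and angular momentum of the probe.

By a bound orbit we mean one with the following two properties. The radius is either
constant (spherical orbit) or moves between two simple turning points
$r_+<r_p<r_a$ (eccentric orbit). The function $\cos\theta$ either vanishes (equatorial
orbit) or moves between simple turning points $\pm\sqrt{\eta_m}$ with $0<\eta_m\le1$
(inclined orbit).

Such orbits are described by angle variables \cite{Schmidt,DH}, which we recall because
their symmetries will be used. Let $\chi_r$ and $\chi_\theta$ be $2\pi$-periodic phases
that grow linearly in $\lambda$ at the rates $\Upsilon_r$ and $\Upsilon_\theta$. A
phase is omitted if its coordinate is constant. We choose the origins so that
$r(\chi_r)$ and $\eta(\chi_\theta)$ are even, with
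\begin{equation}\label{turn}
r(0)=r_p,\qquad r(\pi)=r_a,\qquad \eta(0)=\eta_m,\qquad \eta(\pi/2)=0 .
\end{equation}
The function $\eta(\chi_\theta)$ has period $\pi$. Denote phase averages by brackets,
put $\bar\Sigma=\langle r^2\rangle+a^2\langle\eta\rangle$, and define
\begin{equation}
\delta=\frac1{\Upsilon_r}\int_0^{\chi_r}\left(r^2-\langle r^2\rangle\right)d\chi
+\frac{a^2}{\Upsilon_\theta}\int_0^{\chi_\theta}\left(\eta-\langle\eta\rangle\right)d\chi .
\end{equation}
Then the angles
\begin{equation}\label{q}
q_r=\chi_r+\omega_r\delta,\qquad q_\theta=\chi_\theta+\omega_\theta\delta,\qquad
\omega_{r}=\Upsilon_{r}/\bar\Sigma,\qquad \omega_\theta=\Upsilon_\theta/\bar\Sigma,
\end{equation}
grow linearly in proper time at the rates $\omega_r$ and $\omega_\theta$.

The map $\chi\mapsto q$ is homotopic to the identity and has the positive Jacobian
$\Sigma/\bar\Sigma$, so it is a diffeomorphism of the torus. The two integrals in
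$\delta$ are odd functions with periods $2\pi$ and $\pi$, respectively. Consequently the
map commutes with $\chi\to-\chi$ and with $\chi_\theta\to\chi_\theta+\pi$. It also
leaves fixed the four points with $\chi_r\in\{0,\pi\}$ and $\chi_\theta\in\{0,\pi/2\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The temperature profile}
\label{profile}

Any Killing vector of (\ref{metric}) that is timelike somewhere outside the horizon is
a multiple of $\partial_t+\Omega\,\partial_\varphi$ with constant $\Omega$. For $a=0$
this requires a suitable choice of the polar axis. Thus $F$ is a positive multiple of
\begin{equation}\label{Psi}
\Psi(r,\eta)=1-\Omega^2(r^2+a^2)(1-\eta)-\frac h\Sigma\left[1-a\Omega(1-\eta)\right]^2 .
\end{equation}
Differentiating and completing a square, we obtain
\begin{equation}\label{mono}
\frac{\partial\Psi}{\partial\eta}
=\Omega^2D+h\left\{\Omega-\frac{a\left[1-a\Omega(1-\eta)\right]}{\Sigma}\right\}^2 .
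\end{equation}
This is positive unless $a=\Omega=0$. In that case $\partial_r\Psi>0$ and there is no
central geodesic. On the axis $\partial_r\Psi$ has the sign of $r(Mr-Q^2)-Ma^2$, which
is positive for $r>M$. Therefore $\Gamma$ is an equatorial circle, as is known for the
Kerr case \cite{dF}. Its radius $r_0$ satisfies
$\Omega^2r_0^4=(1-a\Omega)^2(Mr_0-Q^2)$.

Since $Mr_0>Q^2$, neither $\Omega$ nor $1-a\Omega$ vanishes, and we may introduce
\begin{equation}
\varpi=\frac{\Omega}{1-a\Omega},\qquad \varpi^2=\frac{Mr_0-Q^2}{r_0^4}.
\end{equation}
The two signs of $\varpi$ correspond to the two senses of rotation. With
$\Phi=\Psi/(1-a\Omega)^2$ the exact profile is
\begin{equation}\label{T}
T=T_0\sqrt{\frac{\Phi_0}{\Phi(r,\eta)}},\qquad
\Phi(r,\eta)=(1+a\varpi)^2-\varpi^2(r^2+a^2)(1-\eta)-\frac h\Sigma(1+a\varpi\eta)^2,
\end{equation}
where $\Phi_0=\Phi(r_0,0)=1-3M/r_0+2Q^2/r_0^2+2a\varpi>0$.

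In the equatorial plane
\begin{equation}\label{Phieq}
\Phi(r,0)=1+2a\varpi-\varpi^2r^2-\frac{h}{r^2},\qquad
\partial_r\Phi(r,0)=2r\left(\frac{Mr-Q^2}{r^4}-\varpi^2\right).
\end{equation}
The function $(Mr-Q^2)/r^4$ increases for $r<4Q^2/3M$ and decreases beyond, so
$\partial_r\Phi$ is positive on a single interval. At the horizon
$\Psi(r_+,0)=-[a-\Omega(r_+^2+a^2)]^2/r_+^2\le0$. As $\Phi_0>0$, the radius $r_0$ must
be the upper end of that interval. It follows that the equatorial region $\Phi>0$ is an
interval on which $T$ decreases strictly up to $r_0$ and increases strictly afterwards.
By (\ref{mono}), $T$ decreases strictly with $\eta$ at fixed $r$. The central geodesic
is thus a saddle of the temperature field and its only critical circle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geodesic deviation}
\label{deviation}

For small oscillations no particular metric is needed. Let $e_i$ be an orthonormal
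triad on $\Gamma$, orthogonal to $U$ and carried along by the flow of $\xi$. The matrices
\begin{equation}
W_{ij}=e_i^\mu e_j^\nu\nabla_\nu\xi_\mu=-W_{ji},\qquad
\mathcal E_{ij}=R_{\mu\nu\rho\sigma}U^\mu e_i^\nu U^\rho e_j^\sigma
\end{equation}
are constant, because this flow is an isometry. The triad rotates according to
$U^\nu\nabla_\nu e_j=W_{ij}e_i$. From
$\nabla_\mu\nabla_\nu\xi_\rho=R_{\rho\nu\mu\sigma}\xi^\sigma$ we find on $\Gamma$
\begin{equation}
e_i^\mu e_j^\nu\nabla_\mu\nabla_\nu F=2\mathcal E_{ij}-2(W^{\mathsf T}W)_{ij}.
\end{equation}
At a displacement $x^ie_i$ from $\Gamma$ the temperature is therefore given by
\begin{equation}\label{H}
\Delta=\tfrac12H_{ij}x^ix^j+O(|x|^3),\qquad H=W^{\mathsf T}W-\mathcal E .
\end{equation}
The first term of $H$ is the usual centrifugal term of a rotating frame \cite{NZ}. The
deviation equation $(d/d\tau+W)^2x=-\mathcal Ex$ contains the same matrix:
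\begin{equation}\label{jac}
\ddot x+2W\dot x=Hx .
\end{equation}

Now let the metric be stationary, axisymmetric and invariant under
$(t,\varphi)\to(-t,-\varphi)$, with $\xi\propto\partial_t+\Omega\partial_\varphi$. We
take $e_3$ in the $t$-$\varphi$ plane and label the two meridional directions by
$I,J=1,2$. Since $F$ does not depend on $t$ and $\varphi$, we have $H_{i3}=0$. Since
$\xi_\mu$ has no meridional components, we have $W_{12}=0$. With $b_I=2W_{3I}$ the third
component of (\ref{jac}) integrates to $\dot x^3+b_Ix^I=\ell$, a constant, and the other
two become
\begin{equation}
\ddot x^I+S_{IJ}x^J=\ell\,b_I,\qquad S_{IJ}=b_Ib_J-H_{IJ}.
\end{equation}
For a stable orbit $S$ has positive eigenvalues $\omega_1^2$ and $\omega_2^2$. Choosing
$e_1$ and $e_2$ along its eigenvectors, we get
\begin{equation}\label{sol}
x^I=\frac{\ell\,b_I}{\omega_I^2}+A_I\cos\psi_I,\qquad \psi_I=\omega_I\tau+\mathrm{const}.
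\end{equation}
The trace of $H$ is $\frac12(b_1^2+b_2^2)-R_{UU}$, where $R_{UU}=R_{\mu\nu}U^\mu U^\nu$.
The trace of $S$ then yields
\begin{equation}\label{sum}
b_1^2+b_2^2=2\left(\omega_1^2+\omega_2^2-R_{UU}\right).
\end{equation}
For equatorial orbits this is the known relation between the epicyclic frequencies and
the Ricci tensor \cite{VKA,De}.

The probe oscillates around $\Gamma$ itself if $\ell=0$, which is the case treated in
Refs.~\cite{ZK,MK}. Inserting (\ref{sol}) into (\ref{H}), we then obtain to second order
\begin{equation}\label{small}
\Delta=\sum_{I=1}^2\frac{b_I^2-\omega_I^2}{4}A_I^2\left(1+\cos2\psi_I\right)
+\frac{b_1b_2}{2}A_1A_2\left[\cos(\psi_1+\psi_2)+\cos(\psi_1-\psi_2)\right].
\end{equation}
Hence only doubled frequencies occur, for all $A_1$ and $A_2$, if and only if $b$ is an
eigenvector of $S$. Otherwise the frequencies $\omega_1\pm\omega_2$ appear at the same
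order. For $\ell\ne0$ the cross terms in (\ref{H}) generally add the undoubled
frequencies as well.

The condition on $b$ can fail even in vacuum. Take the Taub-NUT metric with NUT
parameter $N\neq0$, and put $\rho^2=r^2+N^2$ and $\Lambda=(r^2-2Mr-N^2)/\rho^2>0$. Then
$F\propto\Lambda\mathcal A-\rho^2\mathcal B$ with
$\mathcal A=(1+2N\Omega\cos\theta)^2$ and $\mathcal B=\Omega^2\sin^2\theta$. On a
circular geodesic $\Lambda'\mathcal A=2r\mathcal B$ and
$\Lambda\mathcal A'=\rho^2\mathcal B'$, where primes denote derivatives with respect to
the single argument. These relations give
$\partial_r\partial_\theta F=-2r\mathcal A'F/(\rho^2\mathcal A)\ne0$. The radial geodesic
equation of this metric does not involve $\theta$, so $S$ is diagonal in the $r$ and
$\theta$ directions. Consequently $b_1b_2=H_{12}\neq0$.

If $\Gamma$ lies in a plane of reflection symmetry, then $b_2=0$ for the vertical
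direction $e_2$, and $\omega_1=\omega_r$, $\omega_2=\omega_\theta$. Equations
(\ref{sum}) and (\ref{small}) give
\begin{equation}\label{univ}
\Delta=\frac{\omega_r^2+2\omega_\theta^2-2R_{UU}}{4}\,A_1^2\left(1+\cos2\psi_1\right)
-\frac{\omega_\theta^2}{4}\,A_2^2\left(1+\cos2\psi_2\right).
\end{equation}
In vacuum the two frequencies therefore fix the coefficients of both lines, whatever
the spin and the multipole moments of the source.

For the Kerr-Newman field the coefficients also follow by expanding (\ref{T}). With $D$
and $h$ taken at $r_0$,
\begin{equation}\label{HKN}
H_{11}=\frac{D\,(3Mr_0-4Q^2)}{r_0^6\,\Phi_0},\qquad
-H_{22}=\omega_\theta^2=\frac{\varpi^2D+h\,(\varpi-a/r_0^2)^2}{r_0^2\,\Phi_0}.
\end{equation}
In particular, the Schwarzschild profile is
\begin{equation}\label{schw}
\Delta=\frac{M}{2r_0^3}\,\frac{3(r_0-2M)(x^1)^2-r_0(x^2)^2}{r_0-3M}+O(|x|^3).
\end{equation}
This agrees with (\ref{univ}) and the familiar frequencies
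$\omega_\theta^2=M/[r_0^2(r_0-3M)]$ and $\omega_r^2=(1-6M/r_0)\,\omega_\theta^2$.

The profiles in Sec.~VII of Ref.~\cite{ZK} and in Eq.~(84) of Ref.~\cite{MK} are
instead $-\frac12\mathcal E_{ij}x^ix^j$. They omit the term
$\frac12|Wx|^2=\frac12\varpi^2[(x^1)^2+(x^3)^2]$. As a result they depend on the
tangential coordinate $x^3$, which is impossible for the axisymmetric field (\ref{T}).
The deviation equations in both papers do contain the centrifugal term, and their
frequencies are correct.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Temperature oscillations of finite amplitude}
\label{finite}

We return to the Kerr-Newman field and let the probe follow an arbitrary bound orbit
inside the gas. By this we mean that $\Phi>0$ on the whole range $r_p\le r\le r_a$,
$0\le\eta\le\eta_m$ of the orbit. Then (\ref{T}) is an analytic function of the angles
(\ref{q}). It is even in $q$ and has period $\pi$ in $q_\theta$. Therefore
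\begin{equation}\label{fourier}
T(\tau)=\sum_{n,k\in\mathbb Z}T_{nk}\,e^{i(nq_r+2kq_\theta)},\qquad
T_{nk}=\frac1{4\pi^2\bar\Sigma}\int_0^{2\pi}\!\!\int_0^{2\pi}
\Sigma\,T\cos(nq_r+2kq_\theta)\,d\chi_r\,d\chi_\theta .
\end{equation}
The polar frequency enters only through its double. Both frequencies are doubled if all
$T_{nk}$ with odd $n$ vanish, which is equivalent to
\begin{equation}\label{doubling}
T(q_r+\pi,q_\theta)=T(q_r,q_\theta)\qquad\mbox{for all }q_r,\ q_\theta .
\end{equation}
We now determine all orbits with this property.

\subsection{Spherical orbits}

For constant $r$ only $n=0$ occurs, and (\ref{doubling}) holds. If the orbit is
inclined, $\eta$ decreases strictly from $\eta_m$ to $0$ on $0\le q_\theta\le\pi/2$. By
(\ref{mono}) the temperature increases strictly on this interval, so that
\begin{equation}
T_{01}=\frac2\pi\int_0^{\pi/4}\left[T(q)-T(\pi/2-q)\right]\cos2q\;dq<0 .
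\end{equation}
The line at $2\omega_\theta$ is therefore always present, and the least period of the
signal is $\pi/\omega_\theta$.

For example, let $a=0$ and let the probe move on a circle of radius $r_0$ which is tilted
against $\Gamma$ by any angle $\iota$. Then $\eta=\sin^2\iota\,\sin^2\omega_\theta\tau$
with $\omega_\theta^2=\varpi^2/\Phi_0$, and
\begin{equation}
T(\tau)=T_0\left[1+(\omega_\theta r_0\sin\iota)^2\sin^2\omega_\theta\tau\right]^{-1/2}.
\end{equation}

\subsection{Eccentric equatorial orbits}

For two radii $r\neq r'$ the profile (\ref{T}) gives
\begin{equation}\label{diff}
\frac{\Phi(r,\eta)-\Phi(r',\eta)}{r'-r}
=\varpi^2(r+r')(1-\eta)
-\frac{(1+a\varpi\eta)^2\,(P-2Ma^2\eta)}{(r^2+a^2\eta)(r'^2+a^2\eta)},
\qquad P\equiv2Mrr'-Q^2(r+r').
\end{equation}
In the equatorial plane the two temperatures are thus equal precisely if
\begin{equation}\label{equal}
\varpi^2(r+r')\,r^2r'^2=P .
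\end{equation}

Suppose that (\ref{doubling}) holds for an eccentric equatorial orbit. Put $r=r(\tau)$
and $r'=r(\tau+\pi/\omega_r)$, and take an interval of $\tau$ on which $r\ne r'$ and
$dr/d\tau\neq0$. There $\Phi(r,0)=\Phi(r',0)$. We differentiate this identity with
respect to $\tau$, square it and use (\ref{V}). The result is
\begin{equation}\label{Y}
Y(r)=Y(r'),\qquad Y(r)\equiv\left[\partial_r\Phi(r,0)\right]^2V(r).
\end{equation}
In the variables $\sigma=r+r'$ and $\varrho=rr'$ the condition (\ref{equal}) reads
\begin{equation}\label{sigma}
\sigma=\frac{2M\varrho}{\varpi^2\varrho^2+Q^2}.
\end{equation}
The product $\varrho$ is not constant on our interval, since otherwise $\sigma$, and
hence $r$, would be constant too.

The function $Y$ is a Laurent polynomial. The quotient $[Y(r)-Y(r')]/(r-r')$ is
symmetric in $r$ and $r'$, so it is a polynomial in $\sigma$, $\varrho$ and $1/\varrho$.
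By (\ref{sigma}) it becomes a rational function of $\varrho$. It vanishes on an interval
and therefore identically. Consequently (\ref{Y}) holds for the two roots $r$, $r'$ of
$z^2-\sigma z+\varrho=0$ for every complex $\varrho\ne0$ at which (\ref{sigma}) is finite.

Now let $\varrho\to iQ/\varpi$. Then $\varrho$ stays bounded and $\sigma\to\infty$, also
when $Q=0$. One root $r$ tends to infinity and the other is $r'=\varrho/r=O(1/r)$. At
infinity $\partial_r\Phi=O(r)$ and $V=O(1)$, so that
\begin{equation}
|Y(r)|\le C_1|r|^2 .
\end{equation}
On the other hand, the Laurent polynomial $\partial_r\Phi(r,0)$ contains the term
$2M/r^2$, and $V(r)$ contains the term $2M/r$. Hence $Y$ has a pole of order at least
five at the origin, and
\begin{equation}
|Y(r')|\ge C_2|r|^5,\qquad C_2>0 .
\end{equation}
These two bounds contradict (\ref{Y}). No eccentric equatorial orbit satisfies
(\ref{doubling}).

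This also fixes the period. According to Sec.~\ref{profile}, the largest temperature on
the orbit is reached only at turning points. A period of $T(\tau)$ maps the times of
this maximum onto one another and is therefore a multiple of $\pi/\omega_r$. The value
$\pi/\omega_r$ has just been excluded, so the least period is $2\pi/\omega_r$.

\subsection{Eccentric inclined orbits}

Suppose now that (\ref{doubling}) holds for an eccentric inclined orbit. We apply it at
the four fixed points found in Sec.~\ref{KN}. By (\ref{turn}), the expression
(\ref{diff}) with $r=r_p$ and $r'=r_a$ must vanish both at $\eta=0$ and at $\eta=\eta_m$.
We show that the first condition excludes the second.

The harmonic mean of $r_p$ and $r_a$ exceeds $M$, and therefore
\begin{equation}\label{Pbound}
\frac{P}{r_p+r_a}=M\,\frac{2r_pr_a}{r_p+r_a}-Q^2>M^2-Q^2\ge a^2 .
\end{equation}
In particular $P>0$. We introduce the nonnegative numbers
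\begin{equation}
\alpha_p=\frac{a^2}{r_p^2},\qquad \alpha_a=\frac{a^2}{r_a^2},\qquad
\kappa=\frac{2Ma^2}{P}.
\end{equation}
The condition at $\eta=0$ is (\ref{equal}). With its help (\ref{diff}) becomes
\begin{equation}\label{bracket}
\frac{P}{r_p^2r_a^2}\left[1-\eta
-\frac{(1+a\varpi\eta)^2(1-\kappa\eta)}{(1+\alpha_p\eta)(1+\alpha_a\eta)}\right].
\end{equation}

Three estimates are needed. First, (\ref{Pbound}) gives
\begin{equation}\label{e1}
\kappa\le\frac{2M}{r_p+r_a}<\frac M{r_p}<1 .
\end{equation}
Second, (\ref{equal}) and (\ref{Pbound}) give
\begin{equation}\label{e2}
\varpi^2r_p^2=\frac{P}{(r_p+r_a)r_a^2}>\alpha_a,\qquad\mbox{hence}\qquad
a^2\varpi^2\ge\alpha_p\alpha_a .
\end{equation}
Third, $a^2+Q^2\le M^2$ and $r_p>M$ imply
\begin{equation}
\frac{h(r_p)}{r_p^2}-\alpha_p\ge\frac{2Mr_p-M^2}{r_p^2}>\frac M{r_p}>\kappa .
\end{equation}
The orbit lies inside the gas, so $\Phi(r_p,0)>0$. By (\ref{Phieq}) this means
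\begin{equation}\label{e3}
1+2a\varpi>\varpi^2r_p^2+\frac{h(r_p)}{r_p^2}>\alpha_a+\alpha_p+\kappa .
\end{equation}

For $0<\eta\le1$ it follows from (\ref{e2}) and (\ref{e3}) that
\begin{equation}
(1+a\varpi\eta)^2=(1-\eta)+(1+2a\varpi)\eta+a^2\varpi^2\eta^2
>(1-\eta)+\left[(\alpha_p+\alpha_a+\kappa)\eta+\alpha_p\alpha_a\eta^2\right].
\end{equation}
We multiply by $1-\kappa\eta$, which is positive by (\ref{e1}). In the product with the
square bracket we use $1-\kappa\eta\ge1-\eta$. This yields
\begin{align}
(1+a\varpi\eta)^2(1-\kappa\eta)
&>(1-\eta)\left[1-\kappa\eta+(\alpha_p+\alpha_a+\kappa)\eta
+\alpha_p\alpha_a\eta^2\right]\nonumber\\
&=(1-\eta)(1+\alpha_p\eta)(1+\alpha_a\eta).
\end{align}
Thus (\ref{bracket}) is strictly negative for all $0<\eta\le1$ and cannot vanish at
$\eta_m$. No eccentric inclined orbit satisfies (\ref{doubling}). The argument covers
both senses of rotation as well as extremal black holes.

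\subsection{Criterion for frequency doubling}

Taken together, the three cases prove the following statement.

\begin{quote}
{\it Let a Boltzmann gas with a geodesic flow line be in global equilibrium outside a
Kerr-Newman black hole, and let a probe follow a bound orbit inside the gas. The
temperature at the probe is given by (\ref{T}) and (\ref{fourier}). All amplitudes
$T_{nk}$ with odd $n$ vanish if and only if the orbit is spherical. The least period is
$\pi/\omega_\theta$ for an inclined spherical orbit and $2\pi/\omega_r$ for an eccentric
equatorial orbit.}
\end{quote}

If $\omega_r/\omega_\theta$ is irrational, different pairs $(n,k)$ belong to different
frequencies. An eccentric orbit then always produces a line that is not an integer
combination of $2\omega_r$ and $2\omega_\theta$. For resonant inclined orbits several
pairs share a frequency, and the statement refers to the coefficients $T_{nk}$.

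To see the size of the odd lines, consider an equatorial probe in the Schwarzschild
field with the same angular momentum as $\Gamma$, and let $r_0>6M$. For $y=r-r_0$,
Eqs.~(\ref{V}) and (\ref{T}) give
\begin{equation}
\ddot y+\omega_r^2y=\frac{3M(r_0-7M)}{r_0^4(r_0-3M)}\,y^2+O(y^3),\qquad
\Delta\propto y^2-\frac{2y^3}{3r_0}+O(y^4).
\end{equation}
The second-order epicycle (cf.\ Ref.~\cite{KHC}) is, up to a constant of order $A^2$,
\begin{equation}
y=-A\cos q_r-\frac{(r_0-7M)A^2}{2r_0(r_0-6M)}\cos2q_r+O(A^3).
\end{equation}
Collecting the second and third harmonics of $\Delta$, we find
\begin{equation}
\frac{T_{30}}{T_{20}}=\frac{4r_0-27M}{3(r_0-6M)}\,\frac{A}{r_0}+O(A^2).
\end{equation}
The violation of the doubling is generally of first order in the eccentricity $A/r_0$.
This coefficient vanishes at $r_0=27M/4$, but by the statement above the doubling is not
exact there either.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
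\section{Thermodynamic properties along the orbit}
\label{thermo}

\subsection{Thermodynamic functions}

At constant $\mu/T$ the particle number density $\mathsf n\propto TK_2(m/T)$, where $K_2$
is a modified Bessel function, is strictly increasing in $T$. So are the pressure
$\mathsf p=\mathsf nT$ and the energy per particle \cite{CKr}. The symmetry
(\ref{doubling}) and the least period are unchanged if $T$ is replaced by a strictly
monotonic function of $T$. The criterion of Sec.~\ref{finite} therefore holds for all
these quantities. At second order their oscillations are proportional to $\Delta$, with
the factors given in Ref.~\cite{ZK}.

\subsection{Reading of a thermometer}

The field $T$ is the temperature in the local rest frame of the gas. A thermometer on
the probe moves relative to this frame, and by (\ref{Tstar}) its motion matters at the
same order as the Tolman effect. The reading depends on the instrument. For instance,
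the idealized moving thermometer of Becattini {\it et al.} \cite{Bec} shows
$-T/(U_\mu u^\mu)$. This is the constant $T_*$, so it registers no oscillation at all.

We consider instead the standard model of free molecular flow \cite{SC}, applied to the
relativistic gas. The thermometer is a sphere, small compared with the mean free path
and with the scale on which the gas varies. It absorbs every incident particle and
reemits it diffusely with the equilibrium spectrum of its uniform surface temperature
$T_w$. The surface has negligible heat capacity and exchanges energy only with the gas.
The body is heavy enough for drag to be negligible.

Let $\varepsilon$ and $\mathbf p$ be the energy and momentum of a particle, and
$\mathbf v$ the velocity of the gas, in the frame of the probe. Equations (\ref{feq}) and
(\ref{Tstar}) give
$f\propto\exp[-(\varepsilon-\mathbf v\cdot\mathbf p)/T_*]$ with a constant prefactor. The
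rate of impacts on a sphere is proportional to $\int f\,(p/\varepsilon)\,d^3p$. After the
angular integration it is proportional to $Z(1/T_*,v/T_*)$, where
\begin{equation}
Z(\beta,s)=\int_m^\infty p^2e^{-\beta\varepsilon}\,\frac{\sinh sp}{sp}\,d\varepsilon,
\qquad p=\sqrt{\varepsilon^2-m^2}.
\end{equation}
The mean energy per impact is $\bar\varepsilon(\beta,s)=-\partial_\beta\ln Z$. The
emitted particles have the mean energy $\bar\varepsilon(1/T_w,0)$. The reading is thus
determined by the balance
\begin{equation}\label{balance}
\bar\varepsilon(1/T_w,0)=\bar\varepsilon(1/T_*,v/T_*).
\end{equation}

With respect to the normalized integrand of $Z$, the derivative
$-\partial_\beta\bar\varepsilon$ is the variance of $\varepsilon$. For $s>0$ the
derivative $\partial_s\bar\varepsilon$ is the covariance of $\varepsilon$ and
$p\coth sp$. Both are positive, the second because $p\coth sp$ increases with
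$\varepsilon$. Moreover, $\bar\varepsilon(1/T_w,0)$ takes all values above $m$. Hence
(\ref{balance}) has a unique solution $T_w$, which increases strictly with $v$. By
(\ref{Tstar}) it is a strictly increasing function of $T$ along a given orbit. The
criterion of Sec.~\ref{finite} therefore applies to the reading as well, at any amplitude.

For small $v$ the integrals are elementary. With $\zeta=m\beta$,
\begin{equation}
Z(\beta,s)=\frac{2e^{-\zeta}(1+\zeta)}{\beta^3}
\left[1+\frac23m^2s^2\left(\frac3{\zeta^2}+\frac1{1+\zeta}\right)+O(s^4)\right],
\end{equation}
so that
\begin{equation}
\frac{\bar\varepsilon(\beta,\beta v)}{m}=1+\frac3\zeta-\frac1{1+\zeta}
+\frac23v^2\left[\frac6\zeta+\frac{\zeta^2}{(1+\zeta)^2}\right]+O(v^4).
\end{equation}
Solving (\ref{balance}) at fixed $\zeta=m/T_*$, we obtain
\begin{equation}\label{gain}
\frac{T_w}{T_*}=1+\frac12\mathcal G(\zeta)\,v^2+O(v^4),\qquad
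\mathcal G(\zeta)=\frac83+\frac{4\zeta^2(\zeta+2)}{3\,(2\zeta^2+6\zeta+3)} .
\end{equation}
Since $T/T_*=1+v^2/2+O(v^4)$, every second-order line of Sec.~\ref{deviation} appears in
the reading multiplied by $\mathcal G>8/3$. For a nonrelativistic gas
$\mathcal G\approx2\zeta/3$, and the expansion requires $\zeta v^2\ll1$. In this limit
$T_w-T_*\approx mv^2/3$, which is the classical aerodynamic heating of a sphere in free
molecular flow \cite{SC}. The Tolman effect then accounts for only a fraction
$1/\mathcal G$ of the signal.

\subsection{Planets and compact objects}

Table~\ref{tab} compares the amplitude of the line at $2\omega_r$ which follows from
(\ref{schw}) with that of Ref.~\cite{ZK}. They differ by a factor of two in weak fields
and by a factor of five at $r_0=7M$. At the innermost stable orbit the earlier amplitude
diverges, because the tangential excursion does. The true profile does not depend on
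this excursion, and the second-order coefficient remains finite.

\begin{table}[ht]
\caption{Amplitude of the line at $2\omega_r$ in $\Delta(\tau)$ for the Schwarzschild
field, in units of $MA_1^2/4r_0^3$.}
\label{tab}
\begin{tabular}{lcccc}
\hline
$r_0/M$ & $\ \to\infty\ $ & $\ 10\ $ & $\ 7\ $ & $\ \to6\ $\\
\hline
Eq.~(\ref{schw}) & $3$ & $24/7$ & $15/4$ & $4$\\
Ref.~\cite{ZK} & $6$ & $66/7$ & $75/4$ & $\infty$\\
\hline
\end{tabular}
\end{table}

For a low orbit around Earth, $GM/(r_0^3c^2)\approx1.7\times10^{-23}\,\mathrm{m}^{-2}$. A
radial amplitude of $1$~m gives a line of relative amplitude $1.3\times10^{-23}$ in the
Tolman temperature. For helium at $300$~K one has $\zeta\approx1.4\times10^{11}$, and the
relative amplitude in the reading (\ref{gain}) is about $1.2\times10^{-12}$.

For a Kerr black hole of any spin, (\ref{univ}) shows that the lines at $2\omega_r$ and
$2\omega_\theta$ have the amplitude ratio
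$(2+\omega_r^2/\omega_\theta^2)A_1^2/A_2^2$. All frequencies here refer to the proper
time of the probe. We do not propose the rigidly rotating gas as a model of an accretion
disk, which rotates differentially and is not in global equilibrium.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}
\label{summary}

The temperature of an equilibrium gas around a circular geodesic is stationary, and it
oscillates only for a probe that moves through the gas. We have obtained this signal
exactly for all bound orbits inside the gas in the Kerr-Newman field. The polar frequency
is always doubled. The spectrum is free of odd radial harmonics only for orbits of
constant radius, so the radial doubling of Refs.~\cite{ZK,MK} is a property of the lowest
order and never holds exactly.

At that order the temperature profile and the geodesic deviation are governed by the same
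matrix, which includes a centrifugal term. For circular geodesics in a symmetry plane
this expresses the coefficients of both lines through the two epicyclic frequencies and
one component of the Ricci tensor. Without such a plane, sum and difference frequencies
can be as strong as the doubled ones. A small sphere in a rarefied gas registers the
second-order spectrum enhanced by the factor (\ref{gain}), and it obeys the exact
doubling criterion at all amplitudes.

\end{document}
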